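# Periodic Schrödinger operators with prescribed gaps and prescribed band edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and every lattice in $\mathbb R^d$ we construct a real trigonometric polynomial $V$ such that the first $N$ gaps of $-\Delta+V$ are exactly $N$ given intervals. Each of the $2N$ gap edges is attained exactly on a given finite symmetric set of quasimomenta. The leading behaviour of the band functions at these points is also prescribed, up to one small common factor. In dimension two this characterizes the sets on which a gap edge can be attained.

## 1. Introduction

Let $\Gamma\subset\mathbb R^d$ be a lattice, $\Gamma^*=\{\xi:\xi\cdot\Gamma\subset2\pi\mathbb Z\}$ and $\mathbb T=\mathbb R^d/\Gamma^*$. Let $V$ be real, bounded and $\Gamma$-periodic. Denote by $E_1(V,k)\le E_2(V,k)\le\dots$ the eigenvalues of $H_V=-\Delta+V$ on $k$-quasiperiodic functions, that is, functions with $u(x+\gamma)=e^{ik\cdot\gamma}u(x)$ for $\gamma\in\Gamma$. These band functions are continuous and even on $\mathbb T$, and $\operatorname{spec}H_V$ is the union of their ranges.

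### Known results

*Location of the edges.* Gap edges attained away from the symmetry points of the Brillouin zone were found in graph-based models [HKSW, EKW] and in waveguides [BP].

Borisov and Exner [BE, Theorem 2.1] obtained them in the whole plane for $-\Delta+\varepsilon^\alpha\mathcal L+\varepsilon^{-3/2}V_\varepsilon$. Here $\mathcal L$ is a second-order operator, $V_\varepsilon$ is a family of thin walls, and $\Gamma=a_1\mathbb Z\times a_2\mathbb Z$. Their gaps have width $O(\varepsilon^\alpha)$. By choosing the periods, they place a gap near a given energy and the first coordinate of the extremal quasimomentum near a given value. The second coordinate is either close to one of $0,\pm\pi/(2a_2),\pm\pi/a_2$, or is not located. Many gaps are obtained by enlarging the period.

*Position of the gaps.* Finitely many gaps can be placed arbitrarily close to given intervals for divergence-form operators [K1], Neumann Laplacians [K2] and $\delta'$-interactions [EK]. On quantum graphs the left endpoints can be prescribed exactly [K3], and on discrete graphs both endpoints can [KM]. These results do not prescribe the extremal quasimomenta.

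*Shape of the edges.* For $d=2$, every band function attains its global extrema on finite sets [FK, Theorem 2.1]. For $d\ge 2$ and generic $V$, each gap edge is attained by one band, at finitely many nondegenerate points [TY]. Degenerate edges are known for magnetic operators [S], discrete operators [FK] and quantum graphs [BK].

### The new result

A *profile* is a smooth even function $f\ge0$ on $\mathbb T$ whose zero set $K$ is finite and nonempty, and which satisfies $f\ge c\operatorname{dist}(\cdot,K)^r$ for some $c>0$ and $r\in\mathbb N$.

Fix $N\ge1$ and real numbers
$$\beta_0<\alpha_1<\beta_1<\dots<\alpha_N<\beta_N<B .$$
Put $\mathcal E=\{\alpha_1,\beta_1,\dots,\alpha_N,\beta_N\}$. Set $\epsilon_e=-1$ if $e=\alpha_j$, and $\epsilon_e=1$ if $e=\beta_j$.

**Theorem 1.** *Let $d\ge2$ and let $\Gamma$ be any lattice. For each $e\in\mathcal E$ let $f_e$ be a profile with zero set $K_e$. Then for every sufficiently small $s>0$ there is a real trigonometric polynomial $V$, whose group of periods is exactly $\Gamma$, with the following properties.*

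1. $\operatorname{spec}H_V\cap(-\infty,B]=[\beta_0,B]\setminus\bigcup_{j=1}^N(\alpha_j,\beta_j)$.
2. *Each $e\in\mathcal E$ is attained by exactly one band function $E_{n(e)}$, and $\{k:E_{n(e)}(V,k)=e\}=K_e$.*
3. *As $k\to\kappa\in K_e$,*
$$E_{n(e)}(V,k)=e+\epsilon_e\,s\,f_e(k)\,\bigl(1+O(|k-\kappa|)\bigr).$$

Compared with [BE], the perturbation is a scalar potential, and the dimension and lattice are arbitrary. The gaps have arbitrary widths and exact endpoints. All coordinates of all extremal points are prescribed exactly, and independently for each edge.

**Corollary 2.** *Let the sets $K_e=-K_e\subset\mathbb T$ be finite and nonempty, and let $s>0$ be sufficiently small.*

*(a) Given positive definite matrices $A_{e,\kappa}=A_{e,-\kappa}$, properties 1 and 2 can be achieved with Hessian $\epsilon_e sA_{e,\kappa}$ at each $\kappa\in K_e$. Thus all effective mass tensors can be prescribed up to one common factor.*

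*(b) Given an integer $m\ge2$, they can be achieved with $E_{n(e)}(V,k)-e\sim\epsilon_es|k-\kappa|^{2m}$. Thus gap edges of $-\Delta+V$ can be degenerate to arbitrarily high order.*

*(c) Let $d=2$. A set $K\subset\mathbb T$ is the set of quasimomenta at which some gap edge of some $H_V$ is attained if and only if $K$ is finite, nonempty and $K=-K$.*

*Proof.* For (a) and (b), take $f_e$ even, positive off $K_e$, and equal near each $\kappa\in K_e$ to $\frac12\langle A_{e,\kappa}(k-\kappa),k-\kappa\rangle$, respectively $|k-\kappa|^{2m}$. This also gives sufficiency in (c). Necessity follows from evenness and [FK, Theorem 2.1]. ∎

The theorem fails for $d=1$, where edges occur only at periodic and antiperiodic quasimomenta. No profile is assigned to $\beta_0$, because the bottom of the spectrum is always attained at $k=0$ only. We make no claim about the spectrum above the arbitrary threshold $B$, or about the size of $V$.

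### Method

We solve the problem on a network, approximate the network by potentials, and remove the error by a fixed point argument. This scheme goes back to Colin de Verdière's work on prescribing finitely many eigenvalues [CdV]. The approximation is in the spirit of graph-like limits [EP] and of Zhikov's smoothing of periodic measures [Z].

For $d=2$ the wires of the network must cross. Milton and Seppecher [MS] simulate crossings in planar networks at one frequency, using couplings of both signs. We use a weakly coupled version of this idea that works at all energies $e\in\mathcal E$ at once and creates no spectrum in the gaps.

After adding a constant to $V$, we may assume $B<-1$. Fix $B'\in(B,-1)$ and put
$$\Sigma=[\beta_0,B']\setminus\bigcup_j(\alpha_j,\beta_j).$$

## 2. Networks and potentials

### 2.1. Networks

A *network* is a $\Gamma$-periodic graph $\mathcal G\subset\mathbb R^d$ with finitely many vertices and *wires* modulo $\Gamma$. A wire is a smooth embedded arc that joins two vertices and contains no others. Wires meet only at their ends.

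Each wire $I$ has a *weight* $w_I\ge0$. Each vertex $v$ has a *mass* $m_v\in\{0,1\}$ and an *energy* $q_v\in\mathbb R$. These data are periodic. We require that some vertex is massive, and that each massless vertex lies on a wire of positive weight.

Sums and integrals are taken over one period. Let $\nu_1$ be arc length on the wires multiplied by the weights. Put $\nu_0=\sum m_v\delta_v$ and $\nu=\nu_0+\nu_1$. Let $\mathcal H_k$ be the space of continuous $k$-quasiperiodic functions on $\mathcal G$ that are $H^1$ on each wire, and set
$$Q[u]=\int|u'|^2d\nu_1+\int q|u|^2d\nu_0,\qquad \|u\|_\nu^2=\int|u|^2d\nu .$$

Let $\lambda=-\mu^2$ with $\mu>0$. For given vertex values $u$, the form $Q-\lambda\|\cdot\|_\nu^2$ is minimized by the extension $\tilde u$ satisfying $\tilde u''=\mu^2\tilde u$ on the wires. The minimum is
$$\langle M(k,\lambda)u,u\rangle=\sum_vm_v(q_v-\lambda)|u_v|^2+\sum_{I=[x,x']}w_I\Bigl(a_I\bigl(|u_x|^2+|u_{x'}|^2\bigr)-2b_I\operatorname{Re}u_x\bar u_{x'}\Bigr),$$
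where
$$a_I=\mu\coth(\mu|I|)>b_I=\mu/\sinh(\mu|I|)>0.$$

The matrix $M$ is Hermitian, is indexed by the vertices modulo $\Gamma$, and satisfies $M(-k,\lambda)=\overline{M(k,\lambda)}$. It is positive definite for very negative $\lambda$. Moreover $-\langle\partial_\lambda Mu,u\rangle=\|\tilde u\|_\nu^2>0$ for $u\neq0$, so its ordered eigenvalues decrease strictly in $\lambda$.

Let $\lambda_n(k)$ be the zero of the $n$-th eigenvalue in $(-\infty,-1)$. If there is no such zero, put $\lambda_n(k)=-1$. These *band functions* are even in $k$ and continuous in $(k,w,q)$. Where $\lambda_{n-1}<\lambda_n<\lambda_{n+1}$ (with $\lambda_0=-\infty$), we call $\lambda_n$ simple. There it is smooth, by the implicit function theorem.

Write $\operatorname{ind}$ for the number of negative eigenvalues. For $\lambda<-1$,
$$\#\{n:\lambda_n(k)<\lambda\}=\operatorname{ind}M(k,\lambda),\qquad \#\{n:\lambda_n(k)=\lambda\}=\dim\ker M(k,\lambda).\tag{2.1}$$
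By the minimizing property, $\operatorname{ind}M(k,\lambda)$ is also the largest dimension of a subspace of $\mathcal H_k$ on which $Q-\lambda\|\cdot\|_\nu^2$ is negative definite.

To *eliminate* a set of vertices means to pass to the Schur complement of the corresponding block of $M$, when that block is invertible. This can be done in stages. The matrix $M$ is congruent to the direct sum of the block and its Schur complement.

### 2.2. Approximation by potentials

**Proposition 3.** *Consider networks with a fixed graph and fixed masses, whose weights and energies depend continuously on a point $p$ of a compact metric space $P$. There are real trigonometric polynomials $V_{h,p}$, $0<h\le1$, with group of periods exactly $\Gamma$ and continuous in $p$ in the sup norm, such that the following holds for each $n$ as $h\to0$.*

*(a) $\min\{E_n(V_{h,p},k),-1\}\to\lambda_n(p,k)$ uniformly on $P\times\mathbb T$.*

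*(b) If $U\subset\mathbb T$ is compact and $\lambda_n$ is simple on $P\times U$, then every $k$-derivative of $E_n(V_{h,p},k)$ converges to that of $\lambda_n$, uniformly on $P\times U$.*

*Proof.* Let $\varphi_h$ be the centred Gaussian probability density with covariance $h^2\mathrm{Id}$. Put
$$\rho=\varphi_h*\nu,\qquad W=\frac{\varphi_h*(q\nu_0)}{\rho},\qquad V=\frac{\Delta\sqrt\rho}{\sqrt\rho}+W .$$
These functions are smooth, periodic and continuous in $p$. We have $\rho>0$ and $|W|\le C_0:=\max_{p,v}|q_v|$. Multiplication by $\sqrt\rho$ shows that the $E_n(V,k)$ are the eigenvalues of the form
$$Q_h[u]=D[u]+\int W|u|^2\rho\,dx,\qquad D[u]=\int|\nabla u|^2\rho\,dx,$$
on $k$-quasiperiodic functions with norm $\|u\|_h^2=\int|u|^2\rho\,dx$. For continuous periodic $F$,
$$\int F\rho\,dx=\int\varphi_h*F\,d\nu,\qquad \int FW\rho\,dx=\int q\,(\varphi_h*F)\,d\nu_0.\tag{2.2}$$

*Lower bound.* For smooth $k$-quasiperiodic $u$, let $v=(\varphi_h*u)|_{\mathcal G}\in\mathcal H_k$. Jensen's inequality and (2.2) give
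$$\|v\|_\nu\le\|u\|_h,\qquad \int|v'|^2d\nu_1\le D[u].$$
The Gaussian Poincaré inequality gives
$$0\le\varphi_h*|u|^2-|\varphi_h*u|^2\le h^2\,\varphi_h*|\nabla u|^2 .$$
Hence $Q[v]\le Q_h[u]+C_0h^2D[u]$.

Suppose $E=E_n(V,k)<-1$. On the span of the first $n$ eigenfunctions we have $D[u]\le C_0\|u\|_h^2$. So, for $\lambda<0$,
$$Q[v]-\lambda\|v\|_\nu^2\le(E+C_0^2h^2-\lambda)\|u\|_h^2 .$$
If $E+C_0^2h^2<\lambda<-1$, the functions $v$ therefore form an $n$-dimensional space on which this form is negative definite. It follows that in all cases
$$\lambda_n(p,k)\le\min\{E_n(V,k),-1\}+C_0^2h^2 .$$

*Upper bound.* Let $h_i\to0$ and $(p_i,k_i)\to(p,k)$, and suppose $\lambda_n(p,k)<\lambda<-1$. Choose an $n$-dimensional subspace of $\mathcal H_k$ on which $Q-\lambda\|\cdot\|_\nu^2$ is negative definite. By density, we may assume that its elements $v$ are smooth on the wires and constant near each vertex.

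Extend $v$ to a thin neighbourhood of $\mathcal G$ by its value at a nearest point of $\mathcal G$. Nearest points can fail to be unique only near the vertices, where $v$ is constant, so the extension is well defined and smooth. Multiply it by a periodic cutoff equal to $1$ near $\mathcal G$. The resulting function $u$ is $k$-quasiperiodic, with $\nabla u=0$ at the vertices and $|\nabla u|=|v'|$ on the wires.

Put $u_i=e^{i(k_i-k)\cdot x}u$. By (2.2),
$$Q_{h_i}[u_i]-\lambda\|u_i\|_{h_i}^2\longrightarrow Q[v]-\lambda\|v\|_\nu^2,$$
uniformly on bounded subsets of the subspace. Thus the $n$-th eigenvalue for $(h_i,p_i,k_i)$ is below $\lambda$ for large $i$. Together with the lower bound, compactness and the continuity of $\lambda_n$, this proves (a) for $V$.

*Trigonometric polynomials.* For fixed $h$, replace $V$ by a Fejér mean of high order, independent of $p$. Add a small multiple of $\sum\cos\gamma^*\cdot x$, where $\gamma^*$ runs over a finite generating set of $\Gamma^*$ lying outside the frequency range of that mean. The result $V_{h,p}$ has group of periods exactly $\Gamma$. We can arrange $\|V_{h,p}-V\|_\infty\le h$ for all $p$, so (a) is preserved. Absorb the change into $W$, so that now $|W|\le C_0+1$.

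*Derivatives.* Let $k\in U$. For real $\xi$, the quasimomentum $k+\xi$ corresponds to the form
$$Q_{h,\xi}[u]=Q_h[u]+2\int\xi\cdot\operatorname{Im}(\bar u\nabla u)\,\rho\,dx+(\xi\cdot\xi)\|u\|_h^2$$
on $k$-quasiperiodic functions. This form is a polynomial in $\xi$. For complex $|\xi|\le1$,
$$|Q_{h,\xi}[u]-Q_h[u]|\le|\xi|\bigl(Q_h[u]+(C_0+3)\|u\|_h^2\bigr).$$

By (a), for small $h$ the eigenvalue $E_n(V_{h,p},k)$ is uniformly bounded and uniformly separated from the other eigenvalues. So the Neumann series for the resolvent converges on a circle of fixed radius around it, for $\xi$ in a complex ball independent of $h,p,k$ (see [Ka, Chapter VII, §4]). On this ball $E_n(V_{h,p},k+\xi)$ has a uniformly bounded holomorphic extension.

Along any sequence $h_i\to0$, $(p_i,k_i)\to(p,k)$ in $P\times U$, these extensions converge to $\lambda_n(p,k+\xi)$ for small real $\xi$. By Vitali's theorem all their derivatives at $\xi=0$ converge. Compactness gives (b). ∎

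## 3. Polynomial profiles

Write $d_e(k)=\operatorname{dist}(k,K_e)$, and fix an exponent $r$ that works for all the profiles. Let $J_e\phi$ be the collection of derivatives of $\phi$ of order at most $r$ at the points of $K_e$. Let $\mathcal J_e$ be the finite-dimensional space of such jets of smooth even real functions. Let $T_e$ be the cube of even functions $t:K_e\to[\frac12,2]$.

**Lemma 4.** *There are a finite set $\Lambda\subset\Gamma$ with $\Lambda\cap(-\Lambda)=\emptyset$ and a constant $c_0>0$ such that the following holds for $\mathcal P=\operatorname{span}_{\mathbb R}\{1,\cos k\cdot\gamma:\gamma\in\Lambda\}$. For each $e$ there is a linear map $R_e:\mathcal J_e\to\mathcal P$ with $J_eR_e=\mathrm{id}$. There is also a continuous map $T_e\ni t\mapsto f_{e,t}\in\mathcal P$ with*
$$f_{e,t}\ge c_0d_e^r\ \text{ on }\mathbb T,\qquad f_{e,t}(k)=t(\kappa)f_e(k)+O(|k-\kappa|^{r+1})\quad(\kappa\in K_e).\tag{3.1}$$

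*Proof.* The Fejér means $\Phi_L\phi$ of a smooth even function $\phi$ are even and converge to $\phi$ in $C^{r+1}$. So the jets of even trigonometric polynomials form a dense subspace of $\mathcal J_e$, hence all of it. This gives $R_e$.

Let $0\le\chi\le1$ be an even bump function with small support, equal to $1$ near $0$. Put
$$\phi_t=\Bigl(1+\sum_{\kappa\in K_e}(t(\kappa)-1)\chi(\cdot-\kappa)\Bigr)f_e\ge\tfrac12f_e,\qquad f_{e,t}=\Phi_L\phi_t+R_eJ_e(\phi_t-\Phi_L\phi_t).$$
The difference $f_{e,t}-\phi_t$ has zero $r$-jet on $K_e$. It tends to $0$ in $C^{r+1}$ as $L\to\infty$, uniformly in $t$. By Taylor's formula it is $o(1)\,d_e^{r+1}$, which gives (3.1) for large $L$. Only finitely many frequencies have been used, and they determine $\Lambda$. ∎

## 4. Construction of the network

The network has three kinds of parts. *Chains* fill $\Sigma$ with spectrum. *Strands* shape the bands at the edges. *Links* undo the crossings when $d=2$.

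### 4.1. Chains

Fix a primitive vector $g\in\Gamma$, and a point $k_*$ with $k_*\cdot g=\pi$. A *chain* is a straight closed curve in $\mathbb R^d/\Gamma$ in the direction $g$. It has a weight $w>0$ and one massive vertex, of energy $q$. Its matrix is the scalar
$$q-\lambda+2w\bigl(a(\lambda)-b(\lambda)\cos k\cdot g\bigr),\tag{4.1}$$
where $a,b$ correspond to the length $|g|$.

Given $[x,x']\subset\Sigma$ with $x<x'$, require (4.1) to vanish at $(k,\lambda)=(0,x)$ and at $(k_*,x')$. This determines $q$ and gives
$$2w=\frac{x'-x}{a(x')-a(x)+b(x')+b(x)} .$$
The right side is positive whenever $x'-x$ is below a fixed constant. The chain then has a single band, with minimum $x$ at $0$ and maximum $x'$ at $k_*$.

Choose finitely many such intervals whose interiors cover $\operatorname{int}\Sigma$. Arrange that each point of $\partial\Sigma$ lies in exactly one interval, and that no interval contains two such points. For each interval take **two** chains. Since $d\ge2$, all the chains can be placed disjointly.

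For each $e\in\mathcal E$ add, away from the chains, a massive vertex $o_e$ of energy $e$. The vertices introduced so far are called *main*. All later vertices are called *auxiliary*.

### 4.2. Links

A *link* between two vertices consists of paths indexed by $(e,\pm)$, $e\in\mathcal E$, which are disjoint except at their ends. Each path has three wires with a common weight, and two massive inner vertices.

Eliminating the inner vertices at energy $\lambda$ changes the diagonal entries at the two ends and creates an entry joining them. We call this entry the *coupling* of the link. Such local eliminations are performed on the graph in $\mathbb R^d$, so the entries are real and independent of $k$.

**Lemma 5.** *The inner energies of a link can be chosen in $\operatorname{int}\Sigma$, pairwise distinct and outside any given finite set, so that the following holds. For every small $\tau\in\mathbb R^{\mathcal E}$ there are weights, tending to $0$ with $\tau$, for which the coupling at each $e\in\mathcal E$ equals $\tau_e$.*

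*Proof.* Consider a path with weight $w$ and inner energies $q,q'\notin\mathcal E$. Inverting its $2\times2$ inner block shows that it contributes $w^3Y(w)$ to the vector of couplings. Here $Y$ is continuous near $0$, and
$$Y(0)_\lambda=-\frac{b_1(\lambda)b_2(\lambda)b_3(\lambda)}{(q-\lambda)(q'-\lambda)},\qquad\lambda\in\mathcal E,$$
where $b_1,b_2,b_3$ belong to its three wires.

For the path $(e,\pm)$, let $q$ tend to $e$ within $\operatorname{int}\Sigma$. Fix $q'$ in $(\beta_0,\alpha_1)$ or in $(\beta_N,B')$, so that $Y(0)_e$ has the sign $\pm$. Then $Y(0)/|Y(0)_e|$ tends to $\pm\mathbf 1_e$, where $\mathbf 1_e$ is the coordinate vector. Fix $q$ so that the $\ell^1$-distance between these vectors is less than $\frac12$. These choices can avoid any finite set.

For $x\in\mathbb R^{\mathcal E}$, give the path $(e,\operatorname{sign}x_e)$ the weight determined by $w^3|Y(0)_e|=|x_e|$. Give the remaining paths weight $0$. The total coupling $\Psi(x)$ is continuous, and $|\Psi(x)-x|_1\le\frac12|x|_1$ for small $x$. Thus $x\mapsto\tau+x-\Psi(x)$ maps the ball $|x|_1\le2|\tau|_1$ into itself. By Brouwer's theorem it has a fixed point, at which $\Psi(x)=\tau$. ∎

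### 4.3. The graph

For each triple $(e,\gamma,\pm)$ with $e\in\mathcal E$ and $\gamma\in\Lambda$, draw a smooth curve from $o_e$ to $o_e+\gamma$. We call it a *strand*. Put the strands in general position in $\mathbb R^d/\Gamma$, so that they meet main vertices only at their ends.

If $d\ge3$, there are no other intersections. If $d=2$, the other intersections are finitely many transversal double points, called *crossings*. At a crossing a strand meets a chain, another strand, or itself.

Surround the crossings by small disjoint discs containing no main vertices. In each disc:

- make the crossing a vertex $v_0$;
- put vertices $v_1,\dots,v_4$ on the four arms, in cyclic order;
- join $v_i$ to $v_{i+1}$ by a link inside the sector between their arms, where $v_5=v_1$.

On each strand put one more vertex, its *first vertex*, near its initial point and before it enters any disc.

New vertices on chains are massless, and the pieces of a chain keep its weight. The other new vertices on strands are massive with energy $0$, with one exception: the first vertex of a strand labelled "$-$" has an energy in $(\beta_0,\alpha_1)$. The energies in the links are given by Lemma 5. We choose all the auxiliary energies lying in $\operatorname{int}\Sigma$ to be pairwise distinct.

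On each strand, the wire from $o_e$ to the first vertex has its own weight $\omega\ge0$. All other wires on strands have a common weight $\eta\ge0$.

### 4.4. The reference network

Let $X^0$ be the network in which $\eta$, all $\omega$ and all link weights vanish. Its band functions below $-1$, say $\lambda^0_1\le\dots\le\lambda^0_{n_*}$, are the increasing rearrangement of:

- the bands of the chains;
- the constants $e\in\mathcal E$;
- finitely many distinct constants in $\operatorname{int}\Sigma$.

Let $n_j$ be the number of these bands below the gap $(\alpha_j,\beta_j)$. Put
$$n(\alpha_j)=n_j,\qquad n(\beta_j)=n_j+1,\qquad n'(e)=n(e)+\epsilon_e .$$
Then $\lambda^0_{n(e)}\equiv e$. Exactly two chains have $e$ in their band. Let $k_e\in\{0,k_*\}$ be the point where they attain it, and let $k_e'$ be the other of these two points.

For a sufficiently small $\delta\in(0,B'-B)$, the functions $\lambda_n=\lambda_n^0$ satisfy:

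**(C1)** $\lambda_1(k_*)>\beta_0+\delta$.

**(C2)** $\epsilon_e\bigl(\lambda_{n'(e)}(k'_e)-e\bigr)>\delta$ for all $e\in\mathcal E$.

**(C3)** Every $x\in\Sigma$ with $\operatorname{dist}(x,\partial\Sigma)\ge\delta$ satisfies $\lambda_n(0)<x<\lambda_n(k_*)$ for some $n\le n_*$.

Indeed, no band equals $\beta_0$ at $k_*$, and only one band equals $e$ at $k_e'$. This gives (C1) and (C2). For $x\in\operatorname{int}\Sigma$, consider
$$\#\{n:\lambda_n^0(0)<x\}-\#\{n:\lambda^0_n(k_*)\le x\}.$$
This is the number of chains with $x$ in the interior of their band, minus the number of constant bands equal to $x$. It is at least $2-1=1$, which gives (C3).

By compactness there is $\delta_1\in(0,-1-B')$ such that (C1)–(C3) hold for any functions satisfying
$$\max_{\mathbb T}|\lambda_n-\lambda_n^0|<\delta_1\qquad(n\le n_*).\tag{4.2}$$

Let $X^0_\theta$ be obtained from $X^0$ by adding $\theta$ to the energies of the main vertices of the two chains whose band contains $\beta_0$. Fix $\theta_0>0$ so small that, for $|\theta|\le\theta_0$, (4.2) holds and the bands of these two chains stay below $\alpha_1$. These bands increase strictly with $\theta$, so
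$$\pm\bigl(\min_{\mathbb T}\lambda_1-\beta_0\bigr)>0\quad\text{when }\theta=\pm\theta_0.\tag{4.3}$$

### 4.5. Exact decoupling at the edge energies

Fix a norm on $\mathcal P^{\mathcal E}$.

**Lemma 6.** *For every $\zeta>0$ there are $\zeta'>0$ and a continuous family of networks $X(F,\sigma,\theta)$ on our graph, defined for*
$$F=(F_e)\in\mathcal P^{\mathcal E},\qquad\|F\|\le\zeta',\qquad0\le\sigma\le\zeta',\qquad|\theta|\le\theta_0,$$
*whose weights and energies are within $\zeta$ of those of $X^0_\theta$, and which have the following property.*

*For all $e\in\mathcal E$ and all $k$, the auxiliary block of $M(k,e)$ is invertible and its Schur complement is diagonal. The entries of this complement at $o_e$, and at the main vertices $v$ of the two chains whose reference band contains $e$, are*
$$\epsilon_eF_e(k)\qquad\text{and}\qquad\epsilon_e\bigl(\sigma+C_v(1-\epsilon_e\cos k\cdot g)\bigr),\quad C_v>0.\tag{4.4}$$

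*Proof.* In $X_\theta^0$, the auxiliary block of $M(k,e)$ is a direct sum of nonzero scalars $q_v-e$ and of positive definite matrices coming from the chains. It stays invertible when the strand and link weights are small. Take $\eta>0$ small.

*Step 1: crossings.* Consider a crossing at an energy $e$. Let $-y_i<0$ be the entry joining $v_0$ to $v_i$, and let $M_0$ be the diagonal entry at $v_0$. Then $M_0$ is positive and bounded below as $\eta\to0$. Eliminating $v_0$ adds to the quadratic form the term
$$-M_0^{-1}\Bigl|\sum_{i=1}^4y_iu_{v_i}\Bigr|^2 .$$

Of two adjacent arms, at least one lies on a strand, so $y_iy_{i+1}/M_0=O(\eta)$. By Lemma 5, choose the weights of the link between $v_i$ and $v_{i+1}$ so that its coupling equals $y_iy_{i+1}/M_0$ at every $e\in\mathcal E$. These weights depend only on $\eta$ and tend to $0$ with it.

Now eliminate $v_0$ and the inner vertices of the four links. The entries joining adjacent arms cancel. What remains, besides diagonal terms, is a strictly negative entry joining $v_1$ to $v_3$ and another joining $v_2$ to $v_4$. Do this at every crossing. The only remaining off-diagonal entries then join consecutive vertices along a chain or a strand.

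*Step 2: paths.* Each chain or strand is now a path from a main vertex $v$ to a translate $v+\gamma$, with negative entries $-y_0,\dots,-y_m$ along it. Its inner vertices belong to no other path, and they carry a tridiagonal block $Z$. By Cramer's rule, eliminating them contributes
$$\text{const}-\frac{2y_0\cdots y_m}{\det Z}\cos k\cdot\gamma\tag{4.5}$$
to the diagonal entry at $v$, and nothing elsewhere. Here $\det Z=1$ if there are no inner vertices. Hence the Schur complement on the main vertices is diagonal.

For a strand, $Z$ tends to $\operatorname{diag}(q_v-e)$ as $\eta,\omega\to0$. So the sign of $\det Z$ is the label $\pm$ of the strand. The weight $\omega$ enters only through $y_0$, which is proportional to $\omega$, and through the first diagonal entry of $Z$, which is affine in $\omega$.

For fixed small $\eta$, the strand $(e,\gamma,\pm)$ therefore contributes at energy $e$ the coefficient
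$$\mp\frac{C\omega}{1+C'\omega},\qquad C>0,$$
to $\cos k\cdot\gamma$. The constants $C,C'$ do not depend on any of the weights $\omega$. Using one of the two strands, and putting $\omega=0$ on the other, we obtain any small real coefficient. The weights depend continuously on this coefficient and vanish with it. In this way we produce the nonconstant terms of $\epsilon_eF_e$.

*Step 3: constant terms.* By (4.5), the entry at the main vertex of a chain has the form $A_v-C_v\cos k\cdot g$. As $\eta,\omega\to0$, the Schur complement tends to that of $X_\theta^0$. In that limit the entry at $o_e$ is $0$. By (4.1), the two chains attaining $e$ have $C_v>0$ and $A_v=\epsilon_eC_v$ in the limit.

Changing the energy of a main vertex adds a constant to its own entry and changes nothing else. Each main vertex occurs in (4.4) for at most one $e$. We can therefore achieve (4.4) for all $e$ by changing these energies, continuously in the parameters. All changes are smaller than $\zeta$ if first $\eta$ and then $\zeta'$ are chosen small enough. ∎

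Fix $\zeta$ so small that all these networks have the following three properties.

**(N1)** Conditions (4.2) and (4.3) hold.

**(N2)** All entries of the Schur complement other than the three in (4.4) are nonzero. The matrix $M(k,e)$ is congruent to the direct sum of the three scalars (4.4) and an invertible matrix. The latter has index $n_j-3$ if $e=\alpha_j$, and index $n_j$ if $e=\beta_j$.

**(N3)** Let $\psi$ equal $1$ at $o_e$ and $0$ at the other main vertices, and let $M(k,e)\psi$ vanish at the auxiliary vertices. Then
$$\tfrac34\le-\langle\partial_\lambda M(k,e)\psi,\psi\rangle\le\tfrac32.$$

Such a $\zeta$ exists because these properties hold for $X_\theta^0$ and are stable, uniformly in $(k,\theta)$. In $X_\theta^0$, the three scalars are nonpositive at $\alpha_j$ and nonnegative at $\beta_j$, so the indices in (N2) follow from (2.1). Also, in $X_\theta^0$ the vector $\psi$ is supported at $o_e$, and the quantity in (N3) equals $1$.

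## 5. Proof of Theorem 1

Let $s>0$ be any number such that $s\|(f_{e,t_e})_e\|\le\zeta'/2$ for all $t\in\prod_eT_e$. For parameters
$$p=(\theta,t,z),\qquad|\theta|\le\theta_0,\quad t\in\prod_eT_e,\quad z\in\prod_e\mathcal J_e\ \text{ small},$$
consider the network $X(F,\sigma,\theta)$ with
$$F_e=s\,(f_{e,t_e}+R_ez_e).$$
Write
$$\ell_e=\epsilon_e(\lambda_{n(e)}-e),\qquad\ell'_e=\epsilon_e(\lambda_{n'(e)}-e)\ge\ell_e .$$
The choices in Steps 1 and 2 are uniform in $(\theta,t)$, by compactness.

### Step 1. Choice of $\sigma$

Let $z=0$, so that $F_e\ge0$ with zero set $K_e$. By (N2) and (2.1),
$$\lambda_{n_j}\le\alpha_j<\lambda_{n_j+1},\qquad\lambda_{n_j}<\beta_j\le\lambda_{n_j+1}.$$
Moreover, the number of bands equal to $e$ at $k$ is the number of the three scalars (4.4) that vanish at $k$.

Fix $k^\circ\notin\bigcup_eK_e$ with $k^\circ\cdot g\notin\pi\mathbb Z$. If $\sigma=0$, both chain scalars vanish at $k_e$, and no scalar vanishes at $k^\circ$. Hence $\ell_e'(k_e)=0<\ell_e(k^\circ)$.

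Fix $\sigma>0$ so small that $\ell_e'(k_e)<\ell_e(k^\circ)$ still holds. The chain scalars now never vanish. Therefore $\ell_e'>0$ on $\mathbb T$, the function $\ell_e\ge0$ has zero set $K_e$, and $\lambda_{n(e)}$ is simple on $K_e$.

### Step 2. The band near $K_e$

Since $\sigma>0$, Lemma 6 and (N2) show that $M(k,e)$ with the row and column of $o_e$ removed is invertible. Hence the scalar Schur complement $S_e(k,\lambda)$ at $o_e$ is defined for $|\lambda-e|\le\delta_2$, for some $\delta_2>0$ independent of $k$ and $p$. It is smooth, real and even in $k$.

For the vector $\psi$ of (N3), Lemma 6 shows that $M(k,e)\psi$ is supported at $o_e$. Thus
$$S_e(k,e)=\epsilon_eF_e(k),\qquad\partial_\lambda S_e(k,e)=\langle\partial_\lambda M(k,e)\psi,\psi\rangle .$$
By (N3), after decreasing $\delta_2$ we have $\frac12\le-\partial_\lambda S_e\le2$ throughout.

Let $U_e$ be a union of disjoint closed balls of equal radius centred at the points of $K_e$. Take them so small that, for $z=0$,
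$$|\ell_e|<\delta_2\ \text{ and }\ \lambda_{n(e)}\text{ is simple on }U_e.\tag{5.1}$$
By Taylor's formula there is $c_1>0$ such that
$$J_e\phi=0,\quad\|\phi\|_{C^{r+1}(U_e)}\le2c_1\quad\Longrightarrow\quad|\phi|\le\tfrac12c_0d_e^r\ \text{ on }U_e.\tag{5.2}$$

Now restrict each $z_e$ to a closed ball $\mathcal B_e$ around $0$. Take these balls so small that $\|F\|\le\zeta'$, $\|R_ez_e\|_{C^{r+1}}\le c_1$, (5.1) persists, and
$$\ell_e'(k_e)<\ell_e(k^\circ),\qquad\ell_e'>0\text{ on }\mathbb T,\qquad\ell_e>0\text{ on }\mathbb T\setminus\operatorname{int}U_e.\tag{5.3}$$
The parameter set
$$P=[-\theta_0,\theta_0]\times\prod_eT_e\times\prod_e\mathcal B_e$$
is compact and convex.

On $U_e$ we have $S_e(k,\lambda_{n(e)}(k))=0$. Subtracting this from $S_e(k,e)=\epsilon_eF_e(k)$ gives
$$F_e=G_e\ell_e,\qquad G_e(k)=-\int_0^1\partial_\lambda S_e\bigl(k,e+x\epsilon_e\ell_e(k)\bigr)\,dx\in[\tfrac12,2].\tag{5.4}$$
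The function $G_e$ is smooth and even on $U_e$. It depends continuously on $p$, together with all its $k$-derivatives.

### Step 3. Passing to a potential

Apply Proposition 3 to this family. Write $E_n=E_n(V_{h,p},\cdot)$, and put
$$L_e=\epsilon_e(E_{n(e)}-e),\qquad L_e'=\epsilon_e(E_{n'(e)}-e),\qquad\Theta_e=s^{-1}G_e\,(L_e-\ell_e)\ \text{ on }U_e.$$
The function $\Theta_e$ is even, and it tends to $0$ in $C^{r+1}(U_e)$ as $h\to0$, uniformly on $P$.

Fix $h$ so small that the following hold for all $p\in P$:

- (4.2), (4.3) and (5.3) hold with $E_n,L_e,L'_e$ in place of $\lambda_n,\ell_e,\ell_e'$;
- $E_{n(e)}$ is simple on $U_e$;
- $\|\Theta_e\|_{C^{r+1}(U_e)}\le c_1$ and $-J_e\Theta_e\in\mathcal B_e$.

Let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $[-\theta_0,\theta_0]$. The map
$$p\longmapsto\Bigl(\Pi\bigl(\theta+\beta_0-\min_{\mathbb T}E_1\bigr),\ (G_e|_{K_e})_e,\ (-J_e\Theta_e)_e\Bigr)$$
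sends $P$ into itself. It is continuous, because a simple eigenvalue and its $k$-derivatives depend continuously on the potential in the sup norm. By Brouwer's theorem it has a fixed point $p$. We show that $V=V_{h,p}$ has the required properties.

### Step 4. The edges

By (4.3), the fixed point cannot have $\theta=\pm\theta_0$. Hence $\min E_1=\beta_0$.

By (5.4), on $U_e$ we have
$$s^{-1}G_eL_e=f_{e,t_e}+\phi_e,\qquad\phi_e=R_ez_e+\Theta_e .$$
At the fixed point, $J_e\phi_e=z_e+J_e\Theta_e=0$. Also $\|\phi_e\|_{C^{r+1}(U_e)}\le2c_1$. So (3.1) and (5.2) give
$$s^{-1}G_eL_e\ge\tfrac12c_0d_e^r\ \text{ on }U_e,\qquad L_e=0\ \text{ on }K_e.$$
Outside $U_e$ we have $L_e>0$, by (5.3). Thus $L_e\ge0$ on $\mathbb T$, with zero set exactly $K_e$.

In particular, $\max E_{n_j}=\alpha_j$ and $\min E_{n_j+1}=\beta_j$, so $(\alpha_j,\beta_j)$ is a gap. Since $L_e'>0$, no other band attains $e$. This proves property 2.

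At the fixed point we also have $t_e(\kappa)=G_e(\kappa)$ for $\kappa\in K_e$. Using (3.1) and $f_e\ge c\,d_e^r$, we get
$$L_e(k)=\frac{s}{G_e(k)}\Bigl(G_e(\kappa)f_e(k)+O(|k-\kappa|^{r+1})\Bigr)=sf_e(k)\bigl(1+O(|k-\kappa|)\bigr).$$
This proves property 3.

### Step 5. There are no other gaps below $B$

By (4.2), the functions $E_n$ satisfy (C1)–(C3). By (C3), the spectrum contains every point of $\Sigma$ at distance at least $\delta$ from $\partial\Sigma$. By (C1), the range of $E_1$ contains $[\beta_0,\beta_0+\delta]$.

Let $e\in\mathcal E$. The range of $L_e$ contains $[0,L_e(k^\circ)]$. By (5.3) and (C2), the range of $L_e'$ is an interval containing both $L'_e(k_e)<L_e(k^\circ)$ and $L_e'(k_e')>\delta$. These two ranges together cover $[0,\delta]$. Hence the spectrum contains the closed interval between $e$ and $e+\epsilon_e\delta$.

Since $\delta<B'-B$, the spectrum contains all of $\Sigma\cap(-\infty,B]$. Together with Step 4, this proves property 1. ∎
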